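\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\id{\mathrm{id}}
\def\Diff{\mathrm{Diff}}
\def\fDiff{\widehat{\mathrm{Diff}}}
\def\Rad{\mathrm{Rad}}

\title{Free subgroups and ramified flows in groups of\\ one-dimensional diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the Tits alternative for two classes of groups of germs of diffeomorphisms in one variable.
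The first consists of the groups generated by time-1 maps, of infinite order, of algebraic vector fields.
The second consists of the groups of formal diffeomorphisms that are closed under extraction of roots.
No genericity assumption is made.
The proofs carry the group to an $\ell$-adic field, where its generators become translations on cyclic quotients of a disc or of a line, and where relations are excluded by Kummer theory.
An application to analytic diffeomorphisms of the circle is given.
\end{abstract}

\section{Introduction}

We consider subgroups of the group $\fDiff(\C)$ of formal diffeomorphisms
$$f(z)=\lambda z+a_1z^2+a_2z^3+\ldots,\qquad\lambda\neq0,$$
and of its subgroup $\Diff(\C,0)$ of convergent germs.
We write $\fDiff_1(\C)$ for the subgroup of elements tangent to the identity ($\lambda=1$).
Each of these is the time-1 map of a unique formal vector field $\log f$ without linear part, and has the iterates $f^s=\exp(s\log f)$, in particular the \emph{roots} $f^{1/N}$.
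A \emph{free subgroup} will always mean a non-abelian one.

By a theorem of Tits \cite{Ti}, a linear group in characteristic $0$ is virtually solvable or has a free subgroup.
Whether the same holds in $\Diff(\C,0)$, or for analytic diffeomorphisms of the circle, is a long-standing question usually attributed to Ghys; see \cite{CCGS,Na} for the context.
For $C^\infty$ diffeomorphisms the answer is negative, because of Thompson's group \cite{GS}.
In the analytic case, free subgroups are known for generic generators \cite{IP}, and for some explicit algebraic ones \cite{Wh,Co,BCL}, such as the flows of $z^{p+1}\partial_z$ and $z^{q+1}\partial_z$.
On the other hand, non-commuting formal diffeomorphisms tangent to the identity can satisfy relations \cite{EV}.

We do not answer the question for arbitrary groups.
Our goal is to answer it in the following two cases (Corollaries~\ref{cor:flows} and~\ref{cor:roots}).

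\begin{theorem*}
Let $G\subset\fDiff(\C)$ be a group such that either
\begin{itemize}
\item[(A)] $G$ is generated by germs $\exp X_i$ of infinite order, the $X_i$ being algebraic vector fields, or
\item[(B)] $G$ contains the roots of all its elements tangent to the identity.
\end{itemize}
Then $G$ is metabelian or has a free subgroup.
\end{theorem*}

In case (A) the generators are in general transcendental, and the free subgroup is found already in the group generated by two of them (Theorem~\ref{thm:flows}).
Case (B) comes from a statement about all groups: every non-metabelian subgroup of $\fDiff(\C)$ has two elements, suitable roots of which generate a group with a free subgroup (Theorem~\ref{thm:roots}).

The natural way to show that a word in flows is non-trivial is to continue it up to one of its branch points.
Over $\C$ it is hard to control where a long word is defined.
Over an $\ell$-adic field this difficulty disappears, since the maps close to the identity form a group.
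Both theorems are thereby reduced to a single model (Proposition~\ref{prop:model}).

Section~\ref{sec:circle} applies case (A) to the circle.
The proofs of two technical propositions are left to Section~\ref{sec:proofs}.

\section{The model: ramified translations}

For a prime $\ell$, let $\C_\ell$ be the completed algebraic closure of $\Q_\ell$.
We refer to \cite{FP} for the basic facts of rigid analytic geometry.

Let $\Bbbk$ be an algebraically closed field, and let $D$ be either the affine line over $\Bbbk$ or, when $\Bbbk=\C_\ell$, a closed disc.
Let $\cK$ be the fraction field of the ring $\cO(D)$ of polynomials, resp.\ of power series convergent on $D$.
Each element of $\cK^*$ has finitely many zeros and poles.
A \emph{coordinate} is an isomorphism $u$ of $D$ onto $\Bbbk$, resp.\ onto a closed disc centered at $0$.

A coordinate $u$ and an integer $e\geq2$ invertible in $\Bbbk$ determine a group of \emph{rotations} of $D$ and a family of \emph{polygons},
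$$R=\{u\mapsto\zeta u:\ \zeta^e=1\},\qquad P(b)=\{u^e=b\}\subset D,\quad b\in u^e(D)\smallsetminus\{0\}.$$
Each polygon is an $R$-orbit of $e$ points.
The fixed field $\cK^R$ consists of the meromorphic functions of $u^e$, and $\cK=\cK^R(u)$.

\begin{definition}[Ramified translation]
An automorphism $\alpha$ of a field $\Omega\supset\cK$ is a \emph{ramified translation of type $(u,e,b)$}, with $b\in u^e(D)\smallsetminus\{0\}$, if it acts on $\cK^R$ by the substitution $u^e\mapsto u^e+b$.
\end{definition}

Thus $\alpha(u)$ is a determination of $(u^e+b)^{1/e}$.

\begin{proposition}\label{prop:model}
Let $\alpha_1,\alpha_2$ be ramified translations of the same field $\Omega\supset\cK$, of types $(u_i,e_i,b_i)$, with rotation groups $R_i$ and polygons $P_i(b)$.
Suppose that for $\{i,j\}=\{1,2\}$, every polygon $P=P_i(nb_i)$, $n\in\Z$, $nb_i\neq0$, and every $\rho\in R_j\smallsetminus\{\id\}$ satisfy
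\begin{equation}\label{eq:hyp}
\rho P\neq P,\qquad\text{and}\qquad\rho P\cap P=\emptyset\ \text{ if }\ e_j=2.
\end{equation}
Then no product
\begin{equation}\label{eq:word}
\alpha_{i_1}^{n_1}\cdots\alpha_{i_m}^{n_m},\qquad m\geq1,\quad i_s\neq i_{s+1},\quad n_s\neq0\ \text{in }\Bbbk,
\end{equation}
is the identity.
\end{proposition}

We postpone the proof to Section~\ref{sec:proofmodel}.

On the affine line, freeness theorems of this kind are due to White \cite{Wh}, Cohen \cite{Co}, and Cohen and Glass \cite{CG}, and so is the idea of studying the tower of radical extensions attached to a word.
We need also the case of a disc, where $u_1$ and $u_2$ are related by an arbitrary analytic map.

\section{Flows of algebraic vector fields}

A germ of holomorphic vector field $X=\xi(z)\partial_z$, $\xi(0)=0$, is called \emph{algebraic} if $\xi$ is algebraic over $\C(z)$.

\begin{theorem}\label{thm:flows}
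Let $X,Y$ be algebraic vector fields such that $X$, $Y$, $[X,Y]$ are linearly independent over $\C$, and suppose that $f=\exp X$ and $g=\exp Y$ are of infinite order.
Then $\langle f,g\rangle$ has a free subgroup.
\end{theorem}

For the monomial fields $z^{p+1}\partial_z$, $z^{q+1}\partial_z$ this follows from \cite{Co}, cf.\ \cite{BCL}.
The passage to a non-archimedean field is in the spirit of \cite{Ti}, and the use of $\ell$-adic flows to study a discrete group is as in \cite{CX}.

\subsection{The curve of a pair of vector fields}

The function $\phi=Y/X$ is algebraic and non-constant.
As $X\phi$ is algebraic over $\C(\phi)$, the field
$$\mathcal F=\C(\phi,X\phi)\subset\C((z))$$
is stable by $X$ and by $Y=\phi X$.
It does not change if $X$ and $Y$ are exchanged.
Let $C$ be the smooth projective curve with function field $\mathcal F$.
Then $X,Y$ are rational vector fields on $C$.
The inclusion of $\mathcal F$ defines a non-constant germ $\pi:(\C,0)\to(C,o)$, and both fields vanish at $o$.

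\begin{lemma}\label{lem:pole}
At least one of $X,Y$ has a pole on $C$.
\end{lemma}

\begin{proof}
Otherwise $C$ has two independent holomorphic vector fields, so it is the projective line.
The holomorphic fields vanishing at $o$ then form a Lie algebra of dimension $2$, which contains $X$, $Y$ and $[X,Y]$.
\end{proof}

The germ $\pi$ semi-conjugates $f,g$ to the time-1 maps of $X,Y$ at $(C,o)$.
This defines a surjective homomorphism between the groups they generate.
Its kernel consists of deck transformations of $\pi$ and is finite.
Free subgroups lift along surjections, so we may suppose that $z\in\mathcal F$ is a local parameter of $C$ at $o$.

\subsection{The $\ell$-adic flows}

By the theorem of Cassels \cite{Ca}, a finitely generated extension of $\Q$ embeds in $\Q_\ell$, for infinitely many $\ell$, in such a way that finitely many given non-zero elements become units.
Apply this to the multipliers $f'(0)$, $g'(0)$, and extend the embedding to a field isomorphism $\C\simeq\C_\ell$.
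We transport $C,X,Y$ and the formal series $f,g$ by this isomorphism, keeping their names.
The abstract group $\langle f,g\rangle$ is unchanged.

\begin{lemma}\label{lem:power}
There are arbitrarily small $s\in\C_\ell^*$ such that the operator $\exp(sX)=\sum\frac{s^n}{n!}X^n$ converges on each jet space at $o$ and is the substitution by a power of $f$.
The same holds for $Y$ and $g$.
\end{lemma}

\begin{proof}
If $X$ has no linear part, then $f^n=\exp(nX)$ is an algebraic identity in each jet, and one can take $s=\ell^k$.
Otherwise there is a formal coordinate $y$ in which $X=cy\partial_y$ and $f(y)=\lambda y$.
This property survives the transport.
Here $\lambda\in\Z_\ell^*$ is not a root of unity, so it has powers $\lambda^n\neq1$ arbitrarily close to $1$.
Take $s=\frac1c\log(\lambda^n)$, with the $\ell$-adic logarithm.
\end{proof}

By Lemma~\ref{lem:pole} we may suppose that $X$ has a pole $q$.
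Choose a rational function $H$ on $C$ whose set of poles is the union of those of $X$ and $Y$.
For large $r\in|\C_\ell^*|$, the set $\{|H|\geq r\}$ is a disjoint union of small closed discs around these points, and $\{|H|=r\}$ is the union of their boundary circles.
Let $D$ be the disc around $q$, let $S$ be its circle, and let
$$U=\{|H|\leq r\}\ni o.$$
The set $U$ is an affinoid, being finite over a disc.
It is connected: each circle is connected, so a disconnection of $U$ would extend to one of $C$.
As $U$ is smooth, $\cO(U)$ is an integral domain, and the Taylor expansion $\cO(U)\to\C_\ell[[z]]$ at $o$ is injective.

The fields $X,Y$ are bounded derivations of the Banach algebras $\cO(U)$ and $\cO(S)$.
For small $s,t$, the series $\exp(sX)$ and $\exp(tY)$ therefore define automorphisms of both, compatible with the restriction to $S$ and with the expansion at $o$.
Consequently:
\begin{equation}\label{eq:transfer}
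\parbox{.85\textwidth}{\emph{every relation between $\exp(sX)$ and $\exp(tY)$ that holds formally at $o$ holds also on the fraction field $\Omega$ of $\cO(S)$.}}
\end{equation}
This field contains the fraction field $\cK$ of $\cO(D)$.

\subsection{The flows near a pole}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Let $e_1-1\geq1$ be the order of the pole of $X$ at $q$.
The dual 1-form of $X$ has a zero of this order.
Its primitive vanishing at $q$ is therefore $u_1^{e_1}$ for a convergent local parameter $u_1$, which is a coordinate on $D$ if $r$ is large.
We have $X(u_1^{e_1})=1$.
So the rotations $R_1$ preserve $X$, and for small $s\neq0$,
$$\alpha_1=\exp(sX)$$
is a ramified translation of $\Omega$ of type $(u_1,e_1,s)$.

An automorphism of $D$ that preserves both $X$ and $Y$ fixes $\phi$ and $X\phi$.
These generate the function field of $C$, so the automorphism is the identity.
We use this to find a second ramified translation $\alpha_2$ with
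\begin{equation}\label{eq:disjoint}
R_1\cap R_2=\{\id\}.
\end{equation}
All the times $s,t$ below are chosen as in Lemma~\ref{lem:power}.
\begin{itemize}
\item If $Y$ has a pole at $q$, take $\alpha_2=\exp(tY)$, of type $(u_2,e_2,t)$, constructed in the same way.
The group $R_2$ preserves $Y$, and \eqref{eq:disjoint} follows.

\item If $Y$ is holomorphic at $q$, then for small $t$ the operator $\exp(tY)$ is the substitution by an automorphism $\psi_t$ of $D$.
Take
$$\alpha_2=\exp(tY)\,\alpha_1\exp(-tY),$$
of type $(u_1\circ\psi_t,e_1,s)$, with $R_2=\psi_t^{-1}R_1\psi_t$.
If $\id\neq\rho\in R_1\cap R_2$, then $\rho$ and $\psi_t\rho\psi_t^{-1}$ are elements of $R_1$ with the same multiplier, so $\rho$ commutes with $\psi_t$.
If this happened along a sequence $t\to0$, then some $\rho\neq\id$ of the finite group $R_1$ would commute with $Y=\lim\frac1t(\exp(tY)-1)$, which is impossible.
We fix a $t$ for which \eqref{eq:disjoint} holds.
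\end{itemize}

Let $\{i,j\}=\{1,2\}$ and $\id\neq\rho\in R_j$.
The function $u_i^{e_i}\circ\rho-u_i^{e_i}$ is not identically zero, for otherwise $u_i\circ\rho=\zeta u_i$ and $\rho\in R_i$.
So it has finitely many zeros in $D$.
Hence $\rho P_i(b)\cap P_i(b)=\emptyset$ for all but finitely many $b$, and in particular for all small $b\neq0$.

In both cases the lengths $b_1,b_2$ of the two translations can be made as small as we wish without changing $u_1,u_2$.
Since $|nb_i|\leq|b_i|$ for \emph{every} integer $n$, the condition \eqref{eq:hyp} is then satisfied.
By Proposition~\ref{prop:model}, $\alpha_1$ and $\alpha_2$ satisfy no relation.
By \eqref{eq:transfer}, neither do the corresponding elements of $\langle f,g\rangle$.
\end{proof}

\begin{example}
For $X=z^2(1+z)\partial_z$ and $Y=z^2(1-z)\partial_z$, the curve $C$ is the $z$-line and both fields have a pole at infinity.
This is the first case of the proof, so some powers of $\exp X$ and $\exp Y$ are free generators.
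\end{example}

\begin{corollary}\label{cor:flows}
A group generated by germs $\exp X_i$ of infinite order, with $X_i$ algebraic, is metabelian or has a free subgroup.
\end{corollary}

\begin{proof}
Say that $(az^{p+1}+\ldots)\partial_z$, $a\neq0$, has \emph{order} $p$.
The bracket of two fields of distinct orders $p,p'$ has order $p+p'$.
If there is no free subgroup, then by Theorem~\ref{thm:flows} any two of the $X_i$ span a Lie algebra.

If no $X_i$ has a linear part, then they are all proportional: a 2-dimensional span would have a basis of orders $0<p<p'$ and no element of order $p+p'$.
The group is then abelian.

Otherwise, in a suitable coordinate, one of the fields is a multiple of $z\partial_z$.
Write $X_i=c_iz\partial_z+A_i$, with $A_i$ without linear part.
Then $[z\partial_z,A_i]$ is a multiple of $A_i$, so $A_i$ is a monomial.
If non-zero $A_i,A_j$ had distinct orders $p,p'$, then $[X_i,X_j]$ would contain a monomial of order $p+p'$, absent from $X_i$ and $X_j$.
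So all the fields lie in the span of $z\partial_z$ and one $z^{p+1}\partial_z$.
Their flows lie in the metabelian group of the germs $\lambda z(1+az^p)^{-1/p}$.
\end{proof}

\section{Extraction of roots}

A general formal vector field has no pole at which to work.
We use instead its zero, where the model appears after taking roots, rescaling, and reducing modulo $\ell$.
This requires $\ell$-adic convergence, which turns out to be forced by any single relation.

\subsection{Arithmetic of a relation}

\begin{proposition}\label{prop:arith}
Let $f,g\in\fDiff_1(\C)$ be non-commuting elements that satisfy a non-trivial relation.
After a simultaneous conjugation, their coefficients lie in a $\Q$-algebra $\mathcal R\subset\C$ that has a homomorphism to a number field $K$, such that the images of $f,g$
\begin{itemize}
\item[(i)] do not commute,
\item[(ii)] have a positive radius of convergence under every embedding $K\to\C_\ell$, for every $\ell$.
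\end{itemize}
\end{proposition}

The proof occupies Sections~\ref{sec:step1}--\ref{sec:step3}.
Related pairs of formal diffeomorphisms were studied by \'Ecalle and Vallet \cite{EV}.
Part (ii) is an analogue of a theorem of Sibuya and Sperber \cite{SS} on algebraic differential equations.

\subsection{Elements without residue}

The \emph{order} of $f\in\fDiff_1$, $f\neq\id$, will now mean the order of $\log f=\xi\partial_z$, and its \emph{residue} is that of the form $dz/\xi$.
For a given order, the residue depends only on a finite jet.

\begin{lemma}\label{lem:residue}
Let $K$ be a number field.
A non-abelian group $G\subset\fDiff_1(K)$ contains two elements with zero residue whose orders are $p$ and $3p$, for some $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the $z$-adic closure of the Lie algebra generated over $\Q$ by $\log G$.
It contains fields $X_i=\xi_i\partial_z$, $i=1,2,3$, of three distinct orders, for instance $X$, $[X,Y]$, $[X,[X,Y]]$ with $[X,Y]\neq0$.
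Their Wronskian $W=W(\xi_1,\xi_2,\xi_3)$ is non-zero, and its valuation $\nu>0$ is the sum of the three orders.
We use the classical identity (cf.\ \cite{Ra})
$$\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,[X_{\sigma1},[X_{\sigma2},[X_{\sigma3},Z]]]=-2\,WZ.$$
For monomial fields of orders $a,b,c,n$ it says that the antisymmetrization of $(n-c)(n+c-b)(n+b+c-a)$ in $a,b,c$ is $-2(b-a)(c-a)(c-b)$, and the general case follows by linearity.

Hence the closed $\Q$-algebra $\mathcal A=\{\varphi\in K[[z]]:\varphi\,\mathfrak g\subset\mathfrak g\}$ contains $\Q[[W]]$.
It also contains $\theta=X_1W\neq0$, because $\theta Z=[X_1,WZ]-W[X_1,Z]$.
The ring $K[[z]]$ is a finite $\Q[[W]]$-module, so $\theta$ satisfies a monic equation over $\Q[[W]]$ with a non-zero constant term.
Thus $\theta$ divides a power of $W$ in $\mathcal A$, and
$$Z_j=\tfrac{W^{j+1}}{\theta}X_1\in\mathfrak g\qquad\text{for all large }j.$$
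The field $Z_j$ has order $j\nu$, and its dual form $dW/W^{j+1}$ has no residue.

By the Malcev correspondence \cite[chap.~6]{Se}, if $\Gamma$ is a subgroup of $\exp\mathfrak n$, with $\mathfrak n$ a nilpotent Lie algebra over $\Q$, then $\{\frac1n\log\gamma:\gamma\in\Gamma,\ n\geq1\}$ is a Lie subalgebra.
Applied to the jet groups, this shows that modulo any given power of $z$, some positive integer multiple of $Z_j$ lies in $\log G$.
It remains to use this for $Z_j$ and $Z_{3j}$.
\end{proof}

\subsection{Reduction of the roots}

\begin{theorem}\label{thm:roots}
Let $G\subset\fDiff_1(\C)$ be a non-abelian group.
There exist $f,g\in G$ and $N\geq1$ such that $\langle f^{1/N},g^{1/N}\rangle$ has a free subgroup.
\end{theorem}

\begin{proof}
We may suppose that $G$ is generated by two non-commuting elements.
If they satisfy no relation, take $N=1$.
Otherwise apply Proposition~\ref{prop:arith}.
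The homomorphism $\fDiff_1(\mathcal R)\to\fDiff_1(K)$ commutes with roots, and free subgroups lift.
So we may suppose that $G\subset\fDiff_1(K)$ and that all its elements converge $\ell$-adically for every $\ell$.

Let $f=z+az^{p+1}+\ldots$ and $g=z+bz^{3p+1}+\ldots$ be given by Lemma~\ref{lem:residue}.
Choose $\ell>3$ and $K\subset\C_\ell$ so that $p,a,b$ are units.

The field $\log f=\xi\partial_z$ converges.
Indeed, after a homothety $f$ has integral coefficients, and then the coefficient of $z^{n+1}$ in $\xi=\sum_k\frac{(-1)^{k-1}}k(f^*-1)^kz$ involves only $k\leq n$, so its absolute value is at most $n$.
Since the residue is zero, $dz/\xi$ has a convergent primitive, which can be written $-\frac1{pa}h^{-p}$ with $h=z+\ldots$ convergent.
(This is a special case of \cite{JS}.)
The same applies to $g$, with a series $\tilde h$.
Therefore
\begin{align*}
f^s&=h^{-1}\circ A_s\circ h,&A_s(z)&=z(1-pas\,z^p)^{-\frac1p},\\
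g^t&=\tilde h^{-1}\circ B_t\circ\tilde h,&B_t(z)&=z(1-3pbt\,z^{3p})^{-\frac1{3p}}.
\end{align*}

Take $s=\ell^{-kp}$, $t=\ell^{-3kp}$, and apply the rescaling $\varphi(z)\mapsto\ell^{-k}\varphi(\ell^kz)$.
It turns $A_s,B_t$ into $A_1,B_1$, which have integral coefficients.
For large $k$ it turns $h,\tilde h$ into integral series congruent to $z$.
Reduction of the coefficients thus maps $\langle f^s,g^t\rangle$ onto the group generated by $A_1,B_1$ over the residue field $\Bbbk=\overline{\mathbb F}_\ell$.

Let $\alpha,\beta$ be the substitutions by $A_1,B_1$ in $\Omega=\Bbbk((z))$, and let $x=z^{-p}$, $\cK=\Bbbk(x)$.
Then
$$\alpha(x)=x-pa,\qquad\beta(x^3)=x^3-3pb,\qquad\beta^\ell=\id.$$
So $\beta$ and $\alpha\beta\alpha^{-1}$ are ramified translations with $e_1=e_2=3$, $u_1=x$ and $u_2=x-pa$.
A non-trivial rotation from either group moves the barycenter of every triangle of the other family, so \eqref{eq:hyp} holds.
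By Proposition~\ref{prop:model} they generate $\Z/\ell*\Z/\ell$, which has a free subgroup.
Take $N=\ell^{3kp}$.
\end{proof}

\begin{corollary}\label{cor:roots}
A group $G\subset\fDiff(\C)$ that contains the roots of its elements tangent to the identity is metabelian or has a free subgroup.
\end{corollary}

\begin{proof}
If $G$ is not metabelian, apply Theorem~\ref{thm:roots} to $[G,G]\subset\fDiff_1(\C)$.
\end{proof}

\begin{remark}
The Tits alternative for all of $\fDiff(\C)$ is equivalent to Theorem~\ref{thm:roots} with $N=1$.
Our argument does not give this, as it needs times $s,t$ of large $\ell$-adic absolute value.
\end{remark}

\section{Analytic diffeomorphisms of the circle}\label{sec:circle}

Call a real analytic vector field $\xi(\vartheta)\partial_\vartheta$ on the circle \emph{algebraic} if $\xi$ is an algebraic function of $e^{i\vartheta}$, for example a trigonometric polynomial.

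\begin{theorem}
A group of diffeomorphisms of the circle generated by time-1 maps, of infinite order, of algebraic vector fields is metabelian or has a free subgroup.
\end{theorem}

\begin{proof}
By a theorem of Margulis \cite{Ma}, a group of homeomorphisms of the circle without free subgroups preserves a probability measure.

If the measure has an atom, then this point is periodic for every generator $\exp X_i$.
The field $X_i$ must then have zeros, since otherwise $\exp X_i$ would be conjugate to a rotation of finite order.
The periodic points of $\exp X_i$ are therefore the zeros of $X_i$.
So all the fields vanish at the atom.
By analyticity the group is isomorphic to its group of germs there, and Corollary~\ref{cor:flows} applies.

If there is no atom, then the fields have no zeros, and the generators are conjugate to irrational rotations.
The measure has full support, so it conjugates the whole group to a group of rotations.
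\end{proof}

\section{Proof of Proposition~\ref{prop:arith} and of Proposition~\ref{prop:model}}\label{sec:proofs}

For Proposition~\ref{prop:arith}, we first conjugate $f$ to its polynomial formal normal form $z+z^{p+1}+az^{2p+1}$, and write
$$g=z+\sum_{n\geq1}c_nz^{n+1}.$$
The relation is turned into a recursion for the $c_n$, whose small divisors are then counted by the method of Siegel \cite{Si} and Brjuno \cite{Br}.

\subsection{Step 1: Linearization of the relation}\label{sec:step1}

\begin{itshape}
There are a relation $w(f,g)=\id$, an integer $m\geq0$ and a polynomial $I\neq0$ such that, for all $n\geq1$,
\begin{equation}\label{eq:lin}
\tfrac{d}{d\epsilon}\big|_{\epsilon=0}\,w(f,g+\epsilon z^{n+1})=I(n)\,z^{n+m+1}+O(z^{n+m+2}).
\end{equation}
\end{itshape}

Take a shortest non-trivial relation $w=l_k\circ\cdots\circ l_1$, with letters $l_j\in\{f^{\pm1},g^{\pm1}\}$.
It is cyclically reduced, it involves $g$, and the diffeomorphisms $w_j=l_j\circ\cdots\circ l_1$, $0\leq j<k$, are distinct.
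Write $\gamma^*v=(v\circ\gamma)/\gamma'$.
Modulo $\epsilon^2$ we have $w\big(f,g\circ(z+\epsilon v)\big)=z+\epsilon\Lambda v$, where
$$\Lambda v=\sum_{l_j=g}w_{j-1}^*v-\sum_{l_j=g^{-1}}w_j^*v.$$
Since $w$ is cyclically reduced, $\Lambda=\sum_i\pm\gamma_i^*$ is a non-empty sum with distinct $\gamma_i\in\fDiff_1(\C)$.
Hence
$$\Lambda z^{n+1}=z^{n+1}\sum_i\pm\frac{(\gamma_i/z)^{n+1}}{\gamma_i'}=\sum_{j\geq0}I_j(n)\,z^{n+j+1},$$
where the $I_j$ are polynomials.
They are not all zero, because the Vandermonde determinant of the series $\gamma_i/z$ is non-zero.
Let $I=I_m$ be the first non-zero one.
The variation in \eqref{eq:lin} corresponds to $v=z^{n+1}/g'=z^{n+1}+\ldots$, and \eqref{eq:lin} follows.

\subsection{Step 2: Recursion and specialization}

\begin{itshape}
The coefficients $c_n$ satisfy a recursion, which can be specialized to a number field.
\end{itshape}

\medskip
Give the weight $j$ to the coefficients of $z^{j+1}$ in $f$ and in $g$.
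The coefficient $\Phi_n$ of $z^{n+1}$ in $w(f,g)$ is a polynomial in them, with integer coefficients, homogeneous of weight $n$.
For $n>m$, the polynomial $\Phi_{n+m}$ is affine in $c_n,\ldots,c_{n+m}$, since $2n>n+m$.
By \eqref{eq:lin}, at the given pair $(f,g)$ the coefficient of $c_n$ is $I(n)$ and those of $c_{n+1},\ldots,c_{n+m}$ vanish.
Therefore
\begin{equation}\label{eq:rec}
I(n)\,c_n=-\Phi_{n+m}(f;c_1,\ldots,c_{n-1},0,\ldots,0),\qquad n>m.
\end{equation}

Fix $n_0>m$, larger than the moduli of the roots of $I$, and such that $f,g$ do not commute modulo $z^{n_0+1}$.
Let $\mathcal R_0$ be the $\Q$-algebra generated by $a,c_1,\ldots,c_{n_0-1}$ and the coefficients of $I$.
By \eqref{eq:rec}, all the $c_n$ lie in
$$\mathcal R=\mathcal R_0\big[I(n)^{-1}:n\geq n_0\big].$$
The algebraic points of an affine variety defined over $\Q$ are dense in its complex points for the usual topology.
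So there is a homomorphism from $\mathcal R_0$ to a number field $K\subset\C$ that moves the generators as little as we wish.
If they are moved little enough, then $f,g$ still do not commute, and $I$ keeps its degree and has no root of modulus $\geq n_0$.
The homomorphism then extends to $\mathcal R$ and preserves \eqref{eq:rec}.
This proves (i).

\subsection{Step 3: Counting the small divisors}\label{sec:step3}

\begin{itshape}
For the specialized series and any embedding $K\subset\C_\ell$, we have $|c_n|\leq M^n$ for some $M>0$.
\end{itshape}

\medskip
After a homothety, the coefficients of $f$ and $c_1,\ldots,c_{n_0-1}$ are integral.
By homogeneity, this only multiplies $I$ in \eqref{eq:rec} by a constant.
For $n\geq n_0$ the ultrametric inequality then gives
$$|c_n|\leq|I(n)|^{-1}|c_{n_1}|\cdots|c_{n_r}|$$
for some $r\geq0$ and some indices $n_0\leq n_i<n$ with $\sum_{i=1}^r n_i\leq n+m$.
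Iterating, we obtain a finite rooted tree, whose vertices carry labels $n'\geq n_0$, such that
\begin{equation}\label{eq:tree}
|c_n|\leq\prod_{\text{vertices}}|I(n')|^{-1}.
\end{equation}
Call $n'-m\geq1$ the \emph{size} of a vertex.
Each child has a smaller size than its parent.
The sizes of the children add up to at most that of the parent, since $\sum(n_i-m)\leq n+m-2m$ when $r\geq2$.

\begin{lemma}\label{lem:count}
Mark some of the vertices, in such a way that their sizes are at least $\delta>0$ and any two of these sizes are equal or differ by at least $\delta$.
Then there are at most $2n/\delta$ marked vertices.
\end{lemma}

\begin{proof}
We show by induction that the subtree of a marked vertex of size $\nu$ has at most $2\nu/\delta-1$ marked vertices.
Consider its nearest marked descendants.
If there is none, use $\nu\geq\delta$.
If there is one, its size is at most $\nu-\delta$.
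If there are at least two, their sizes add up to at most $\nu$, and the count is at most $1+(2\nu/\delta-2)$.
The lemma follows by summing over the marked vertices nearest to the root.
\end{proof}

With $\delta=1$ we see that the tree has at most $2n$ vertices.
Let $\varrho$ be a root of $I$, and let $J\in\Z[T]$ be its minimal polynomial, of degree $d$.
For $n'\geq n_0$, $J(n')$ is a non-zero integer of archimedean size $O(n'^d)$, and $|J(n')|\leq\mathrm{const}\cdot|n'-\varrho|$.
Hence
$$|n'-\varrho|\geq\mathrm{const}\cdot n'^{-d}.$$
For $k\geq1$, mark the vertices with $|n'-\varrho|\leq\ell^{-k}$.
Their sizes are congruent modulo $\ell^k$, and are at least $n'/(m+1)\geq\mathrm{const}\cdot\ell^{k/d}$.
By Lemma~\ref{lem:count} their number is $O(n\,\ell^{-k/d})$, uniformly in $k$.
Therefore
$$\sum_{\text{vertices}}\log_\ell\frac1{|n'-\varrho|}\leq2n+\sum_{k\geq1}O(n\,\ell^{-k/d})=O(n).$$
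Summing over the roots of $I$ and using \eqref{eq:tree}, we get $|c_n|\leq M^n$.
This proves (ii), and with it Proposition~\ref{prop:arith}.

\subsection{Proof of Proposition~\ref{prop:model}}\label{sec:proofmodel}

Given a word \eqref{eq:word}, let $\gamma_s=\alpha_{i_1}^{n_1}\cdots\alpha_{i_s}^{n_s}$, $\gamma_0=\id$, and
$$K_s=\gamma_s(\cK),\qquad x_s=\gamma_{s-1}(u_{i_s}),\qquad y_s=\gamma_s(u_{i_s}),\qquad d_s=e_{i_s}.$$
Two consecutive fields share the subfield $F_s=\gamma_{s-1}(\cK^{R_{i_s}})=\gamma_s(\cK^{R_{i_s}})$, and
$$K_{s-1}=F_s(x_s),\qquad K_s=F_s(y_s),\qquad y_s^{d_s}=x_s^{d_s}+n_sb_{i_s}.$$
Put $E=e_1e_2$, and for a field extension $L/F$ let $\Rad(L/F)=\{r\in L^*:r^E\in F\}$.
We show by induction on $m$ that the compositum $L=K_0\cdots K_m$ satisfies
\begin{itemize}
\item[(a)] $[L:K_1\cdots K_m]=d_1$,
\item[(b)] $\Rad(L/K_m)=K_m^*\cdot x_m^{\Z}$,
\item[(c)] $\Rad(L/K_0)=K_0^*\cdot y_1^{\Z}$.
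\end{itemize}
This suffices, since (a) implies $K_0\neq K_m$ and so $\gamma_m\neq\id$.

The automorphism $\gamma_m^{-1}$ carries the reversed chain of fields to the chain of the inverse word, so (c) follows from (b).
Similarly, $\gamma_1^{-1}$ carries $K_1,\ldots,K_m$ to the chain of a shorter word.
Hence, when $m\geq2$, the induction hypothesis applies to $L'=K_1\cdots K_m$.
We have $L=L'(x_1)$ with $x_1^{d_1}\in K_1$, so $L/L'$ is a cyclic Kummer extension.

For $r\in\Omega^*$ with $r^E\in K_1$, let $\Delta(r)$ be the divisor $\frac1E\operatorname{div}\gamma_1^{-1}(r^E)$ on $D$, with coefficients taken in $\Q/\Z$.
The map $\Delta$ is a homomorphism, it vanishes on $K_1^*$, and
$$\Delta(x_1)=\tfrac1{d_1}P,\quad P=P_{i_1}(n_1b_{i_1}),\qquad\quad
\Delta(y_2)=\tfrac1{d_2}Q,\quad Q=P_{i_2}(-n_2b_{i_2}).$$
For $m\geq2$, statement (c) for $L'$ gives:
\begin{equation}\label{eq:support}
\text{if }r\in\Rad(L'/K_1),\text{ then }\Delta(r)\text{ is zero or has support }Q.
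\end{equation}

\smallskip\noindent
\emph{Proof of (a).}
We must show that $x_1^j\notin L'$ for $0<j<d_1$.
The divisor $\Delta(x_1^j)$ has support $P$, which settles the case $m=1$.
If $m\geq2$, then $Q$ is $R_{i_2}$-invariant while $P$ is not, by \eqref{eq:hyp}.
So $P\neq Q$, and \eqref{eq:support} applies.

\smallskip\noindent
\emph{Proof of (b).}
Let $r\in\Rad(L/K_m)$.
As $r^E\in L'$, a generator of the Galois group of $L/L'$ multiplies $r$ by a root of unity.
Hence
$$r=x_1^j\,r',\qquad r'\in L',\quad0\leq j<d_1.$$
If $m=1$ this is (b).
If $m\geq2$ and $j=0$, then (b) holds by induction.

Suppose that $m\geq2$ and $j\neq0$.
By (a) for $L'$, the Galois group of $L'$ over $K_2\cdots K_m$ consists of all the maps $x_2\mapsto\zeta x_2$, $\zeta^{d_2}=1$.
It preserves $K_1=F_2(x_2)$, where it acts as $R_{i_2}$, and it fixes $r^E\in K_m$.
For each of its elements $\sigma$ we have
$$\Big(\frac{r'}{\sigma r'}\Big)^E=\Big(\frac{\sigma(x_1^E)}{x_1^E}\Big)^j\in K_1.$$
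Thus $r'/\sigma r'\in\Rad(L'/K_1)$, and its divisor is $\frac j{d_1}(\rho P-P)$, where $\rho$ runs through $R_{i_2}$ as $\sigma$ varies.
For $\rho\neq\id$ the support of this divisor is the symmetric difference $\rho P\mathbin{\triangle}P$, which is not empty.
By \eqref{eq:support},
$$\rho P\mathbin{\triangle}P=Q\qquad\text{for all }\rho\in R_{i_2}\smallsetminus\{\id\}.$$
If $d_2\geq3$, then two distinct rotations have the same image of $P$, contrary to \eqref{eq:hyp}.
If $d_2=2$, then by \eqref{eq:hyp} the left side has $2d_1\geq4$ points, whereas $Q$ has two.
So $j=0$, and the induction is complete.\qed

\end{document}
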